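# The largest coherent momentum transfer by the light-induced dipole-dipole interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much momentum the light-induced dipole-dipole interaction can give to the atoms of a Bose-Einstein condensate without destroying its coherence. For a short, far-detuned flash we obtain the one-body density matrix exactly, including pair fluctuations and collective emission. We prove that for $N$ atoms the coherent transfer is at most $N^{2/5+o(1)}$ photon recoils in any geometry, and that a Bragg-matched stack of pancakes reaches the order $N^{2/5}$. Its signal exceeds the spontaneous background by a factor of order $\sqrt N$, and this exponent is optimal too.

## Introduction

Particles polarized by a common light field exert long-range forces on each other [1]. These forces bind dielectric spheres [2] and were proposed as a means of self-trapping condensates [3]. Löw, Gati, Stuhler and Pfau [4] suggested detecting them in the momentum distribution of a condensate after a flash of light. Their numerical mean-field calculation for a stack of pancakes gave a signal about ten times the spontaneous background. Maiwöger *et al.* [5] later observed the forces in an elongated cloud, and described them by a mean-field theory with multiple scattering and a fitted loss term. The quantum master equation is also known, and has been applied to heating in optical lattices [6] and to optically bound nanoparticles [7]. Hüpfl, Rotter and Stickler [8] recently bounded optical forces in terms of decoherence. Their bound grows with the incident photon flux, so it sets no limit at large detuning and fixed scattering rate. Universal bounds in terms of optical depth exist for collective decay [9]. To our knowledge, the largest coherent mechanical effect available to $N$ atoms has not been determined.

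This letter determines its scaling with $N$, for weakly excited, far-detuned atoms in the Raman-Nath regime. We first replace the mean-field phase of [4] by an exact solution. We then show that coherence limits the number of atoms in every ball, and convert this into a bound on the momentum with a theorem from Fourier analysis. Finally we calculate the momentum distribution for a geometry that attains the bound.

## Outline of the calculation

We set $\hbar=k=1$, so momenta are measured in photon recoils. The flash is a plane wave along $z$, polarized along $x$. An isolated atom scatters on average $\theta$ photons from it. The retarded dipole coupling is

$$
G(\mathbf r)=\frac32(1+\partial_x^2)\frac{e^{ir}}{r}
=\frac32e^{ir}\Big[\frac{1-\chi^2}{r}+(1-3\chi^2)\Big(\frac{i}{r^2}-\frac1{r^3}\Big)\Big],\qquad \chi=\frac xr,\quad r>0 .
\tag{1}
$$

We work to second order in the polarizability and, as in [4], neglect motion during the flash. With $\theta$ as the time variable, the master equation [6,7] is

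$$
\partial_\theta\varrho=-i[H,\varrho]+\frac3{8\pi}\int_{S^2}d\mathbf n\,(1-n_x^2)\Big(L_{\mathbf n}\varrho L_{\mathbf n}^\dagger-\tfrac12\{L_{\mathbf n}^\dagger L_{\mathbf n},\varrho\}\Big),
\tag{2}
$$

$$
H=-\sum_{j<l}\operatorname{Re}G(\mathbf r_j-\mathbf r_l)\cos(z_j-z_l),\qquad
L_{\mathbf n}=\sum_j e^{i(z_j-\mathbf n\cdot\mathbf r_j)} .
$$

Initially all $N\ge2$ atoms occupy a real, normalized wave function $\psi$. We write $\rho=\psi^2$, and $p_0=\|\nabla\psi\|_2<\infty$ for the initial rms momentum. All statements below refer to this model. The notation $A\lesssim B$ means $A\le CB$, with $C$ independent of $N$, $\theta$ and $\psi$.

Equation (2) is diagonal in position, so it can be solved in the same way as dissipative Ising models [10]. Let $M(\mathbf r)=e^{iz}\operatorname{Im}G(\mathbf r)$, with $M(0)=1$. The element $\varrho(R,R')$ between two configurations is multiplied by $e^{\theta\Lambda}$, where

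$$
\Lambda=-i[H(R)-H(R')]+\sum_{j,l}\big[M(\mathbf r_j-\mathbf r_l')-\tfrac12M(\mathbf r_j-\mathbf r_l)-\tfrac12M(\mathbf r'_j-\mathbf r'_l)\big].
$$

To trace out all atoms but the first, put $\mathbf r_j=\mathbf r_j'=\mathbf y_j$ for $j\ge2$. The terms with $j,l\ge2$ cancel. Since $M(-\mathbf r)=M(\mathbf r)^*$, the remainder is

$$
\Lambda=M(\mathbf r-\mathbf r')-1+i\sum_{j\ge2}[u(\mathbf r-\mathbf y_j)-u(\mathbf r'-\mathbf y_j)],\qquad u=\operatorname{Re}(e^{-iz}G).
$$

Besides the potential used in [4], $u$ contains the nonreciprocal term $\operatorname{Im}G\,\sin z$ familiar from [5,7]. Integration over the $\mathbf y_j$ gives the one-body density matrix $\varrho_1(\mathbf r,\mathbf r')=\psi(\mathbf r)\psi(\mathbf r')g(\mathbf r,\mathbf r')$, with

$$
g(\mathbf r,\mathbf r')=e^{\theta[M(\mathbf r-\mathbf r')-1]}
\Big[\int\rho(\mathbf y)\,e^{i\theta[u(\mathbf r-\mathbf y)-u(\mathbf r'-\mathbf y)]}\,d^3y\Big]^{N-1}.
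\tag{3}
$$

The first factor describes a Poisson number of single-atom recoils. This is the spontaneous background, and its momentum width is $\sqrt{2\theta}$. The second factor describes a mixture of the states $\psi(\mathbf r)\exp[i\theta\sum_ju(\mathbf r-\mathbf y_j)]$.

We measure the loss of coherence by

$$
\kappa=-\ln\inf_{\mathbf r,\mathbf r'\in\mathbb R^3}|g(\mathbf r,\mathbf r')| .
$$

Put $v=e^{i\theta u}-1$ and $a=1+v*\rho$, where $*$ denotes convolution. The function $a$ is continuously differentiable and tends to 1 at infinity. As $r'\to\infty$ we have $g\to e^{-\theta}a(\mathbf r)^{N-1}$. Since $|a|\le1$, it follows that

$$
\theta\le\kappa,\qquad |a|^{N-1}\ge e^{\theta-\kappa},\qquad 1-|a|^2\le\frac{2\kappa}{N-1}.
\tag{4}
$$

For finite $\kappa$ we can therefore define a continuous coherent phase and its rms momentum transfer,

$$
\Phi=(N-1)\arg a,\qquad P^2=\int\rho\,|\nabla\Phi|^2\,d^3r .
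$$

The state $\psi_{\rm out}=\psi e^{i\Phi}$ has mean square momentum $p_0^2+P^2$. Keeping only the term of (3) without recoils and applying Jensen's inequality to the mixture gives

$$
\langle\psi_{\rm out}|\varrho_1|\psi_{\rm out}\rangle\ge e^{-\theta}\Big(\int\rho\,|a|^{N-1}\Big)^2\ge e^{-2\kappa}.
\tag{5}
$$

The measured momentum distribution thus differs from that of $\psi_{\rm out}$ by at most $\sqrt{1-e^{-2\kappa}}\le\sqrt{2\kappa}$ in total variation. The problem is to maximize $P$ at bounded $\kappa$.

## Analytical calculations: arbitrary geometries

Throughout this section $\kappa\le1$. By (4), $\theta\le1$ and $|\nabla\Phi|\le eN|\nabla a|$. Since $|\nabla a|\le4p_0$, we have $P\lesssim p_0$ for bounded $N$, so we may assume that $N$ is large.

### Coherence limits the number of atoms in a ball

Let $Q(R)$ be the supremum of $\int_B\rho$ over balls $B$ of radius $R$. Let $\ell=\theta^{1/3}$, the distance at which one neighbour imprints a phase of order one. Dephasing by such neighbours is the mechanism of statistical dipolar line broadening [11]. We show that

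$$
NQ(R)\lesssim\kappa\,\min\Big(\frac{R^3}{\theta},\frac{R^2}{\theta^2}\Big)\qquad\text{for all }R\ge\ell .
\tag{6}
$$

The starting point is the identity

$$
1-|a(\mathbf r)|^2=\iint\rho(\mathbf y)\rho(\mathbf y')(1-\cos\Psi)\,d^3y\,d^3y',\qquad
\Psi=\theta[u(\mathbf r-\mathbf y)-u(\mathbf r-\mathbf y')].
\tag{7}
$$

Fix a large constant $A$ and suppose $|\mathbf y-\mathbf y'|\ge AR$. We average $1-\cos\Psi$ over the points $\mathbf r=\mathbf y+s\mathbf n$ with $R/2\le s\le R$, $|n_x|\le1/2$ and $n_z\le0$. By (1), $|\nabla^ju|\lesssim r^{-3-j}+r^{-1}$ for $j\le2$. Two ranges of $R$ are needed.

*Near field, $R\le\ell/A$.* Here $\partial_su(s\mathbf n)=\frac92(1-3n_x^2)s^{-4}+O(s^{-2})$. For large $A$ this dominates the contribution of $\mathbf y'$, so $\partial_s\Psi\ge\theta R^{-4}$ and $|\partial_s^2\Psi|\lesssim\theta R^{-5}$. One integration by parts gives

$$
\Big|\int_{R/2}^Rs^2\cos\Psi\,ds\Big|\lesssim R^6/\theta\le R^3/A^3 .
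$$

For large $A$, the average of $1-\cos\Psi$ is therefore $\gtrsim m(R):=1$.

*Far field, $R\ge A$.* Here $u(s\mathbf n)=\frac32(1-n_x^2)\cos[s(1-n_z)]/s+O(s^{-2})$, whose mean square is $\gtrsim R^{-2}$. The other term obeys $|u(\mathbf r-\mathbf y')|\lesssim1/(AR)$. For large $A$ we also have $|\Psi|\le1$, and hence $1-\cos\Psi\ge\Psi^2/3$. The average is therefore $\gtrsim m(R):=\theta^2/R^2$.

Now integrate (7) over a ball of radius $2R$. Retain only $\mathbf y$ in the concentric ball of radius $R$, and only $\mathbf y'$ with $|\mathbf y-\mathbf y'|\ge AR$. Together with (4), this gives in both ranges

$$
Q(R)\,[1-Q(AR)]\,m(R)\lesssim\kappa/N .
$$

Covering a large ball by small ones shows that $Q(AR)\lesssim Q(R)$. There is thus a constant $Q_*>0$ such that, in both ranges,

$$
Q(R)\le Q_*\quad\Longrightarrow\quad Q(R)\lesssim\frac{\kappa}{N\,m(R)} .
\tag{8}
$$

The function $Q$ is continuous and $Q(0)=0$. For large $N$, (8) prevents it from reaching $Q_*$ in the near-field range. Hence $Q(\ell/A)\lesssim\kappa/N$, and covering gives the first bound in (6).

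For $R\le A$ the second bound follows from the first. For $R\ge A$ with $Q(R)\le Q_*$ it is (8). In the remaining case choose $R_*<R$ with $Q(R_*)=Q_*$. The second bound holds at $R_*$, so $\kappa R^2/(N\theta^2)\gtrsim Q_*$. It then holds at $R$ because $Q\le1$. This proves (6).

### The light field that such a cloud can intercept

For $f\in L^2(S^2)$, let $Ef(\mathbf r)=\int f(\mathbf n)e^{i\mathbf n\cdot\mathbf r}d\mathbf n$ be the free wave with angular amplitude $f$. We use Tao's bilinear restriction theorem for elliptic surfaces [12], rescaled to small caps as in [13,14]. It states that if $f_1,f_2$ are supported in caps whose diameters and mutual distance are comparable to a small number $\delta$, then

$$
\|Ef_1\,Ef_2\|_{L^q(\mathbb R^3)}\le C_q\,\delta^{2-4/q}\|f_1\|_2\|f_2\|_2\qquad\text{for every }q>5/3 .
\tag{9}
$$

Its use with measures of controlled growth is due to Erdoğan [14]. Fix $5/3<q<2$ and let constants depend on $q$. We claim that (6) implies

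$$
\int\rho\,|Ef|^2\,d^3r\lesssim W\|f\|_2^2,\qquad W=(N\theta)^{-1/q}\,\theta^{2-4/q}.
\tag{10}
$$

It suffices to treat $f$ supported in one small cap. The Whitney decomposition [13] gives

$$
(Ef)^2=\sum_\delta\sum_{U\sim U'}Ef_U\,Ef_{U'} .
$$

Here $\delta$ is dyadic, $f_U$ is the restriction of $f$ to a cell $U$ of size $\delta$, and each cell has boundedly many partners $U'$ at distance comparable to $\delta$.

The Fourier transform of $F=Ef_UEf_{U'}$ lies in a ball of radius $O(\delta)$. So $F$ is reproduced by convolution with a kernel of modulus $\lesssim k_\delta=\delta^3(1+\delta r)^{-4}$, and Jensen's inequality gives $|F|^q\lesssim|F|^q*k_\delta$. Summing (6) over dyadic shells gives $k_\delta*\rho\lesssim(N\theta)^{-1}\min(1,\delta/\theta)$. Since $\int\rho=1$, (9) yields

$$
\int\rho|F|\le\Big(\int\rho|F|^q\Big)^{1/q}\lesssim(N\theta)^{-1/q}\min(1,\delta/\theta)^{1/q}\,\delta^{2-4/q}\|f_U\|_2\|f_{U'}\|_2 .
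$$

At each scale $\sum\|f_U\|_2\|f_{U'}\|_2\lesssim\|f\|_2^2$. The power of $\delta$ is $2-3/q>0$ for $\delta<\theta$, and $2-4/q<0$ for $\delta>\theta$. The sum over scales is therefore dominated by $\delta\approx\theta$, which proves (10).

Dilating $\rho$ by a factor $\lambda$ multiplies the bound (6) by at most $C(1+\lambda^{-3})$. Since $3/q<2$, the dual form of (10) gives, for every $\lambda>0$ and every function $\phi$,

$$
\int_{S^2}|\widehat{\phi\rho}(\lambda\mathbf n)|^2\,d\mathbf n\lesssim(1+\lambda^{-2})\,W\int\rho|\phi|^2 .
\tag{11}
$$

### The bound on the momentum

Let $\zeta(r)$ be a smooth cutoff, equal to 1 for $r\le1$ and to 0 for $r\ge2$. Then

$$
\nabla a=(\zeta v)*\nabla\rho+i\theta\,\nabla[(1-\zeta)u]*\rho+\nabla[(1-\zeta)(v-i\theta u)]*\rho .
\tag{12}
$$

We estimate each term in the norm of $L^2(\rho)$.

*First term.* We have $|\zeta v|\lesssim b:=\min(1,\theta/r^3)\mathbf 1_{r\le2}$. Applying (6) to shells of radius $2^j\ell$ gives $b*\rho\lesssim\sum_{j\ge0}\min(1/N,8^{-j})\lesssim\ln N/N$. By Cauchy-Schwarz,

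$$
|(\zeta v)*\nabla\rho|^2\lesssim(b*\rho)\,(b*|\nabla\psi|^2).
$$

Integrating against $\rho$ shows that the norm is $\lesssim p_0\ln N/N$.

*Third term.* Its kernel vanishes for $r<1$ and is $O(\theta^2/r^2)$. The second bound in (6) makes this term $\lesssim\sum_{j\ge0}\min(1/N,4^{-j})\lesssim\ln N/N$ everywhere.

*Second term.* Put $h=(1-\zeta)e^{ir}/r$ and $\mathcal D=\frac32(\nabla-i\mathbf e_z)(1+\partial_x^2)$. The kernel $\nabla[(1-\zeta)u]$ differs from $\operatorname{Re}(e^{-iz}\mathcal Dh)$ by a bounded function supported in $r\le2$. This difference contributes $O(\theta Q(2))=O(1/N)$ to (12).

Split $h$ into the pieces $h_D=[\zeta(r/2D)-\zeta(r/D)]e^{ir}/r$, with $D=1,2,4,\dots$. The pieces with $D>N$ together contribute $O(1/N)$. For the others, repeated integration by parts in the radial Fourier integral gives

$$
|\hat h_D(\lambda)|\lesssim D\,(1+D|\lambda-1|)^{-7}.
$$

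Pair $(e^{-iz}\mathcal Dh_D)*\rho$ with any $\phi$ of unit norm in $L^2(\rho)$. Use Plancherel's theorem, then Cauchy-Schwarz on each sphere, then (11) for the functions $e^{iz}$ and $e^{iz}\phi$. The pairing is

$$
\lesssim W\int_0^\infty\lambda^2(1+\lambda^{-2})(1+\lambda)^3|\hat h_D(\lambda)|\,d\lambda\lesssim W .
$$

There are $O(\ln N)$ such pieces, so the norm of the second term is $\lesssim\theta W\ln N+1/N$.

Adding the three terms and multiplying by $N$, we obtain

$$
P\le C_q\ln N\,\big(1+p_0+N^{1-1/q}\,\theta^{3-5/q}\big),\qquad 5/3<q<2 .
\tag{13}
$$

## Analytical calculations: a realistic setup

Consider an elongated condensate in a lattice whose period is half the wavelength of the flash. Unlike in [4], the flash travels along the lattice axis. The stack then Bragg-reflects the light [15], and the atoms are diffracted by the resulting standing wave, as in short-pulse superradiance [16]. We take

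$$
\rho\propto\frac{e^{-r_\perp^2/2w^2}}{2\pi w^2}\,\frac{\gamma(z/w^2)}{w^2}\,(1+2\beta\cos2z),\qquad \theta=\frac{\mu w^4}{N}.
\tag{14}
$$

Here $\gamma$ is the standard normal density, and $0<\beta\le1/2$ and $0<\mu\le1$ are fixed. We let $w\to\infty$ with $w\le2N^{1/5}$. The normalization constant tends to 1, and $p_0$ stays bounded. The envelope has a Fresnel number of order one, which is the shape of Knapp's example in restriction theory.

### Loss of coherence

The density and its derivatives up to third order are $\lesssim w^{-4}e^{-r_\perp^2/4w^2}$. Using $\int dz\,(r_\perp^2+z^2)^{-1}=\pi/r_\perp$, the convolution of this majorant with $\min[1,\theta^2(r^{-6}+r^{-2})]$ is

$$
\lesssim\theta w^{-4}+\theta^2w^{-3}\lesssim\mu/N .
\tag{15}
$$

The real part of the integral in (3) equals

$$
1-\tfrac12\int\rho(\mathbf y)\,|v(\mathbf r-\mathbf y)-v(\mathbf r'-\mathbf y)|^2d^3y\ \ge\ 1-2\sup\,(|v|^2*\rho).
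\tag{16}
$$

The first factor of (3) has modulus at least $e^{-2\theta}$. Hence $\kappa\lesssim\mu$.

### The coherent phase

For $j=0,1,2$ we have

$$
\partial_z^j(a-1)=i\theta\,u*\partial_z^j\rho+O(1/N),
\tag{17}
$$

where the convolution is a principal value with a small sphere excluded. Indeed, for $r>\ell$ we use $|v-i\theta u|\le\theta^2u^2/2$ and (15). For $r<\ell$ we use $|v|\le2$, and the fact that the $r^{-3}$ part of $u$ has zero angular mean. Both contributions from this ball are $O(\theta w^{-4})$.

With this prescription $G=\frac32(1+\partial_x^2)e^{ir}/r+2\pi\delta^3(\mathbf r)$ as a distribution. Let $f=\partial_z^j\rho$, with axial factor $f_\parallel$. The Weyl expansion of the spherical wave gives

$$
u*f=2\pi f+\operatorname{Re}\frac{3i}{4\pi}\int d^2\xi\,\frac{1-\xi_x^2}{\xi_z}\,e^{i\boldsymbol\xi\cdot\mathbf r_\perp-w^2\xi^2/2}\int dZ\,e^{i\xi_z|Z|+iZ}f_\parallel(z+Z),
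$$

where $\xi_z=\sqrt{1-\xi^2}$ and $\operatorname{Im}\xi_z\ge0$. The region $\xi>1/2$ is exponentially small, and $\|f_\parallel\|_1\lesssim1$. Thus $|u*f|\lesssim w^{-2}$ everywhere. By (17), $a\to1$ uniformly and $|\partial_z\Phi|+|\partial_z^2\Phi|\lesssim w^2$.

For $j=1$, up to an error $O(w^{-2})$ in $L^1$,

$$
f_\parallel(z)=2i\beta\,(e^{2iz}-e^{-2iz})\,\gamma(z/w^2)/w^2 .
$$

Substitute $\boldsymbol\xi=\boldsymbol\eta/w$, $\mathbf r_\perp=w\boldsymbol\sigma$, $z=w^2\tau$ and $Z=w^2T$. Only the term $e^{-2iz}$ on the half-line $Z>0$ is phase matched, and there $(\xi_z-1)Z\to-\eta^2T/2$. The other terms vanish in the limit after one integration by parts. Dominated convergence and the Gaussian integral over $\boldsymbol\eta$ give, uniformly for bounded $\tau$,

$$
\frac{\partial_z\Phi}{\mu w^2}=3\beta\operatorname{Re}\big[e^{-2iz}I(\sigma,\tau)\big]+o(1),\qquad
I=\int_0^\infty\frac{\gamma(\tau+T)}{1+iT}\exp\Big[-\frac{\sigma^2}{2(1+iT)}\Big]dT .
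\tag{18}
$$

### The momentum distribution

In the state $\psi_{\rm out}$,

$$
\Big|\langle e^{isp_z}\rangle-\int\rho\,e^{is\partial_z\Phi}\Big|\le|s|p_0+\tfrac12s^2\sup|\partial_z^2\Phi| .
$$

This tends to zero for $s=O(w^{-2})$. By (18), $p_z/(\mu w^2)$ therefore converges in distribution to

$$
X=3\beta\operatorname{Re}\big[e^{-i\alpha}I(\sigma,\tau)\big].
\tag{19}
$$

Here $\sigma_x,\sigma_y,\tau$ are standard normal, $\alpha$ has density $(1+2\beta\cos\alpha)/2\pi$, and all four are independent. Averaging over $\boldsymbol\sigma$ and $\tau$ gives

$$
I_0:=\operatorname{Re}\langle I\rangle=\operatorname{Re}\int_0^\infty\frac{e^{-T^2/4}}{\sqrt{4\pi}}\frac{dT}{2+iT}=\frac{\sqrt\pi}{4}\,e\operatorname{erfc}(1)\approx0.19 .
$$

Since $\langle e^{i\alpha}\rangle=\beta$ and $\langle e^{2i\alpha}\rangle=0$, we find

$$
\langle X\rangle=3\beta^2I_0,\qquad \operatorname{Var}X\ge\tfrac92\beta^2(1-2\beta^2)I_0^2>0 .
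\tag{20}
$$

Both the width of the distribution and $P$ are thus at least of order $\mu w^2=\sqrt{\mu N\theta}$.

## Results

As $q\downarrow5/3$, the last term of (13) is at most $N^{2/5+\varepsilon}$, because $\theta\le1$. The same term equals $(N\theta)^{3-5/q}N^{4/q-2}$, which is at most $N^\varepsilon(1+\sqrt{N\theta})$ as $q\uparrow2$. We have therefore proved the following two statements.

**Upper bound.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every condensate and every flash with $\kappa\le1$ satisfy*

$$
P\le C_\varepsilon\Big[N^\varepsilon\min\big(N^{2/5},\,1+\sqrt{N\theta}\big)+p_0\ln N\Big].
\tag{21}
$$

**Attainment.** *The stack (14) has bounded $p_0$, loss $\kappa\le C\mu$, and*

$$
P\ge\big(3\beta I_0/\sqrt2-o(1)\big)\sqrt{\mu N\theta}.
$$

*Its exact momentum distribution lies within $O(\sqrt\mu)$, in total variation, of one whose scaled axial component converges to (19). For $w=N^{1/5}$, the width is of order $\mu N^{2/5}$, while $\theta=\mu N^{-1/5}$.*

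Suppose the initial momentum width is bounded, and at most $\theta$ photons per atom may be scattered, with $N\theta\gg1$. The optimum over all geometries is then

$$
P_{\max}=N^{o(1)}\min\big(\sqrt{N\theta},\,N^{2/5}\big)\;\hbar k .
\tag{22}
$$

For the stack, the ratio of the signal to the spontaneous width $\sqrt{2\theta}$ is of order $\sqrt{\mu N}$. By (21), no cloud with $\kappa\le1$, bounded $p_0$ and $N\theta\ge1$ gives a ratio above $N^{1/2+o(1)}$. The coherent signal can thus grow without bound while the spontaneous background vanishes and the loss of coherence stays below any prescribed level.

The exponent $2/5$ reflects two sources of noise that mean-field theory omits. For the stack, the kick is of order $N\theta/w^2$. By (15), close pairs cause a loss of order $N\theta/w^4$, and the speckle of the light scattered by distant atoms causes a loss of order $N\theta^2/w^3$. Both losses are of order one at $w=1/\theta=N^{1/5}$. Equation (21) shows that no other arrangement, however irregular, improves on this balance by a power of $N$.

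Raising the density at fixed geometry does not help. In that case $Q(1)$ is fixed, so (6) forces $N\theta=O(1)$ and (21) gives $P\le N^{o(1)}$. In the example of [4], $\theta\approx3$, and about twelve atoms lie within $\ell\approx180$ nm of the centre of a pancake. These values are outside the coherent regime. The comparison is only indicative, because that example uses a saturated transition.

As an illustration at finite $N$, take the rubidium wavelength of 780 nm with $N=10^6$, $\beta=1/2$, $w=20$ and $\theta=0.01$. The rms sizes are 2.5 μm and 50 μm. The peak density is $n=0.79\,k^3\approx4\times10^{20}\,\mathrm m^{-3}$, less than half that of [4]. Equation (1) gives $|u|\le\frac32(r^{-1}+|1-3\chi^2|r^{-3})$. Together with $|v|\le\min(2,\theta|u|)$ and Minkowski's inequality, this makes (15) explicit:

$$
N\sup\,(|v|^2*\rho)\le n\Big[\Big(\frac{32\pi\theta}{3\sqrt3}\Big)^{1/2}+\Big(\frac{9\pi^{5/2}\theta^2w}{2\sqrt2}\Big)^{1/2}\Big]^2<0.48 .
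$$

By (16), $\kappa<1$. Since $1-\operatorname{Re}a=\frac12|v|^2*\rho$, the first inequality in (5) shows that more than 60% of the atoms occupy $\psi_{\rm out}$. The asymptotic formula (20) estimates their axial width as at least $3.5\,\hbar k$, about 25 times the spontaneous width. For the model to apply, the detuning must be large compared with $N/w^2=2500$ linewidths. A flash of 100 ns then keeps the excited fraction near 0.3% and typical displacements at a few nanometres.

## Conclusion

Within the model (2), the largest coherent momentum transfer by light-induced dipole-dipole forces scales as $N^{2/5}$, and the best ratio to the spontaneous background scales as $N^{1/2}$. The upper and lower bounds agree up to a factor $N^{o(1)}$. Both exponents are reached by a condensate in a one-dimensional lattice, illuminated along its axis, and the signal can be read out by time of flight.

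The upper bound assumes a single plane wave, an uncorrelated initial condensate and coherence at all points in space. It does not cover schemes that sacrifice part of the cloud as a mirror for the rest. Whether saturation, multiple scattering or motion during the flash can change the exponents remains open.
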